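\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\tri}{\mathfrak{T}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{The optimal dependence on treewidth for \\ Turaev-Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burton, Maria and Spreer compute the Turaev-Viro invariant $\tv_{r,q}$ of a
triangulated 3-manifold in time linear in the number of tetrahedra, with a
factor of $(r-1)^{6k}$ for treewidth $k$. We replace the base $(r-1)^6$ by
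\[ b_r=\max\left\{\lfloor r/2\rfloor,\ \frac{\sqrt r}{2\sin(\pi/r)}\right\} \]
for orientable manifolds, and by $b_r^2$ for arbitrary closed manifolds.
We then show that both bases are optimal, for every $r\geq4$ and every $q$,
unless the primal pathwidth SETH fails.
\end{abstract}

\section{Introduction}

Software for 3-manifolds relies on invariants to separate one manifold from
another, and the Turaev-Viro invariants $\tv_{r,q}$ \cite{TV} are among the
strongest in routine use. Their coarse complexity is now understood. Burton,
Maria and Spreer \cite{BMS} showed that $r=3$ takes polynomial time for
orientable manifolds and that $r=4$ is \#P-hard. Galindo \cite{Galindo},
settling a conjecture of Bridges and Samperton \cite{BS}, proved a general
dichotomy that extends the hardness to all $r\geq4$.

What remains is the size of the exponential. For a triangulation with $n$
tetrahedra and a tree decomposition of width $k$, the main theorem of
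\cite{BMS} gives an algorithm with $O(n\,(r-1)^{6(k+1)}k^2\log r)$ arithmetic
operations. Maria and Spreer later sped up the enumeration of colourings
\cite{MSadm} and gave an algorithm for $r=4$ parameterised by the first Betti
number \cite{MSbetti}, and Maria \cite{Maria} treated quantum invariants of
knots. To our knowledge the base $(r-1)^6$ has not been improved for general
$r$, and no lower bound on it is known. Philip and V{\aa}gset \cite{PV} name
quantum invariants as a target for tight treewidth lower bounds.

This paper determines the base. Put
\[ b=b_r=\max\{\lfloor r/2\rfloor,\ D\},\qquad
   D=\frac{\sqrt r}{2\sin(\pi/r)}\sim\frac{r^{3/2}}{2\pi}. \]
The first term is the larger one only for $r=4,5,6,8$. The formula gives
$b_3=1$, in line with the polynomial time case.
\[
\begin{array}{c|ccccccc}
r&4&5&6&7&8&9&10\\ \hline
(r-1)^6&729&4096&15625&46656&117649&262144&531441\\
b_r&2&2&3&3.05&4&4.39&5.12
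\end{array}
\]
For each fixed $r\geq4$ and each $q$ we prove the following.

\begin{itemize}
\item The invariant $\tv_{r,q}$ can be computed with $n\,b^k k^{O(1)}$
arithmetic operations for orientable manifolds, and with $n\,b^{2k}k^{O(1)}$
for all closed manifolds (Theorem~\ref{t-upper}).

\item Replacing $b$ by any smaller number in either bound, even for path
decompositions and with any polynomial dependence on $n$, would let us count
the solutions of 3-CNF formulas of pathwidth $p$ in time
$(2-\delta)^p$ times a polynomial, for some $\delta>0$
(Theorem~\ref{t-lower}).

\item With no assumption on treewidth, orientable manifolds need time
$O(b^{(1/3+\varepsilon)n})$ for any $\varepsilon>0$ (Corollary~\ref{c-n}).
For $r=7$ this is $O(1.46^n)$, where the enumeration in \cite{MSadm} takes
$O(3^n)$.
\end{itemize}

Lampis's \emph{primal pathwidth SETH} \cite{Lampis} asserts that no algorithm
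as in the second item exists, even for deciding satisfiability. We avoid the
Exponential Time Hypothesis and the form of SETH with bounded clauses, because
a refutation of the former, which would refute both, was announced in October
2026 \cite{OpenAI,Brunner}. That alone does not refute SETH with unbounded
clauses \cite{Kundu}, which implies Lampis's hypothesis; see \cite{Greilhuber}
for another recent use of the latter. Our reduction is unconditional, but the
optimality of $b_r$ does depend on such a hypothesis. We have not implemented
the algorithm or optimised the factor $k^{O(1)}$.

The algorithm stores vectors in the Reshetikhin-Turaev spaces of separating
surfaces, in place of edge colourings. These spaces are classical
\cite{BHMV,Turaev,Walker}. The passage from treewidth to surfaces of small
genus follows Husz\'ar, Spreer and Wagner \cite{HSW}, and we change bases by
the sweeps of Hatcher and Thurston \cite{HT}. The main work lies in removing a
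factor of two per handle when $r$ is even, and in making join nodes no more
expensive than other nodes. The lower bound uses interpolation \cite{Valiant},
products of surfaces with a circle as in \cite{Galindo}, and the grouping of
variables from \cite{LMS,Lampis}.

\section{Preliminaries}

We fix $r\geq4$, and all implied constants may depend on $r$. Graphs have
\emph{nodes} and \emph{arcs}, and triangulations have \emph{vertices} and
\emph{edges}. Homology has $\Z_2$ coefficients unless stated otherwise.

\subsection{Triangulations and invariants}

A (generalised) triangulation $\tri$ of a closed connected 3-manifold $M$
consists of $n$ tetrahedra with faces glued in pairs. Tree and path
decompositions are those of its dual graph, and are assumed to have $O(n)$
bags. We write $W$ for $M$ with an open ball removed around each vertex. It
has a 0-handle for each tetrahedron, a 1-handle for each triangle and a
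2-handle for each edge.

Let $0<q<2r$ be coprime to $r$, and let $\zeta=e^{i\pi q/r}$. We replace the
colour $i\in\{0,\frac12,\dots,\frac{r-2}2\}$ of \cite{BMS} by the \emph{label}
$2i+1\in\{1,\dots,r-1\}$. A triple of labels is \emph{admissible} if its
colours satisfy the triangle inequalities and have an integer sum that is at
most $r-2$. In the form of Kauffman and Lins \cite{KL},
\[ \tv_{r,q}(M)=\eta^{2\#\mathrm{vertices}}\sum
   \prod_e\Delta_e\prod_f\Theta_f^{-1}\prod_t\mathrm{Tet}_t,
   \qquad \eta^2=|\zeta-\zeta^{-1}|^2/2r . \]
The sum is over edge labellings that are admissible on every triangle. The
weights of edges, triangles and tetrahedra are the Kauffman brackets of the
circle, theta and tetrahedral graphs.

For odd $r$, let $\tv'_{r,q}$ be the same sum over odd labels only, with
$\eta^2$ doubled. Then
\begin{equation}\label{e-factor}
\tv_{r,q}=\tv_{3,1}\cdot\tv'_{r,q}\quad(q\text{ odd}),\qquad
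\tv_{r,q}=2^{\dim H_1(M)-1}\cdot\tv'_{r,q}\quad(q\text{ even}).
\end{equation}
See \cite[Theorem~2.9]{DKY}; the identity holds term by term and does not
involve orientations. For odd $q$, the number $\tv_{r,q}$ is a Galois conjugate
of $\tv_{r,1}$. Since $\tv'_{r,q}$ depends only on $\zeta^2$, it is a Galois
conjugate of $\tv'_{r,1}$ for every $q$. From now on $\eta$ refers to $q=1$.

\subsection{The Reshetikhin-Turaev theory}

Let $(V,Z)$ be the topological quantum field theory of the Kauffman bracket at
$A=e^{i\pi/2r}$, normalised by $Z(S^3)=\eta$. For odd $r$ it has a version
$(V',Z')$ with odd labels only. All structure constants lie in a fixed
cyclotomic field, in which we count arithmetic operations. Put
\[ S_{aj}=\sqrt{2/r}\,\sin(\pi aj/r),\qquad d_a=S_{1a}/S_{11}. \]
The matrix $S$ is symmetric and orthogonal, and
$S_{a,r-j}=(-1)^{a-1}S_{aj}$.

\begin{definition}
A \emph{frame} on a compact oriented surface $R$ is a system of disjoint
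circles, including $\partial R$, that cuts $R$ into spheres with at most three
holes, together with a graph in $R$ that has one node in each piece and meets
each circle once. A labelling of the circles is \emph{admissible} if every
piece carries an admissible triple, where a missing circle has label $1$.
\end{definition}

We use the following standard facts \cite{BHMV,Turaev,Walker}.

\begin{enumerate}[(T1)]
\item Let $\Sigma$ be a closed surface with a frame. Pushing the graph into
the handlebody in which the circles bound discs gives a basis $\{e_x\}$ of
$V(\Sigma)$, indexed by admissible labellings $x$. Fixing labels $\lambda$ on
$\partial R$ likewise gives a basis of a space $V(R;\lambda)$. Cutting along
circles of the frame gives
$V(R\cup R')=\bigoplus_\lambda V(R;\lambda)\otimes V(R';\lambda)$. The pairing
of a surface with its mirror image is diagonal in these bases, and its entries
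are products of local constants.

\item A compact oriented 3-manifold $Y$ has a vector $Z(Y)\in V(\partial Y)$.
Gluing contracts these vectors, up to a root of unity given by a Maslov index
of Lagrangian subspaces in the rational homology of the gluing surface. Cutting
along a sphere and capping both sides with balls multiplies $Z$ by $Z(S^3)$.

\item If $R$ is connected of genus $g$ with $s$ boundary circles, then
\begin{equation}\label{e-verlinde}
\dim V(R;\lambda)=\sum_{j=1}^{r-1}S_{1j}^{2-2g-s}\prod_{i=1}^sS_{\lambda_ij}.
\end{equation}
For $V'$, replace $S$ by $\sqrt2\,S$ and sum over $j<r/2$.

\item Let $r$ be even. Strands labelled $r-1$ may pass through each other
freely, and may be reconnected or twisted at the cost of a sign. The signs are
trivial if $r\equiv2\pmod 4$. If $4\mid r$ they are removed by normalising each
link with a spin structure on the ambient manifold, and we always do so. The
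effect of a link labelled $r-1$ in $Y$ then depends only on its class in
$H_1(Y)$. In particular $H_1(R)$ acts on $V(R;\lambda)$ by commuting
involutions $J_\gamma$ \cite[Section~7]{BHMV}. A circle of the frame with label
$a$ acts by $\pm(-1)^{a-1}$. A cycle of the frame graph exchanges $a$ and $r-a$
on the circles that it crosses, and multiplies by a product of local constants.
\end{enumerate}

Let $\tilde M$ be the orientation double cover of $M$. For orientable $M$ the
next lemma is the Turaev-Walker theorem $\tv_{r,1}=|Z|^2$. We include Roberts's
argument \cite{Roberts} in the generality that we need.

\begin{lemma}\label{l-cover}
We have $\tv_{r,1}(M)=Z(\tilde M)$, and $\tv'_{r,1}(M)=Z'(\tilde M)$ for odd $r$.
\end{lemma}

\begin{proof}
Let $\tri$ have $n_i$ faces of dimension $i$. Let $Y$ be the interval bundle
over $W$ whose total space is orientable. Reflecting the fibres reverses its
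orientation, so its signature is zero. Its boundary is $\tilde M$ with $n_0$
pairs of balls replaced by tubes $S^2\times I$. Hence
$Z(\partial Y)=\eta^{-n_0}Z(\tilde M)$.

Also $\partial Y$ arises by surgery on a link $L$ in the boundary $H$ of the
0- and 1-handles of $Y$. Hence
$Z(\partial Y)=\eta^{n_1}\sum\prod_e\Delta_e\,Z(H,L)$, summed over labellings
of $L$. The belt sphere of each 1-handle meets $L$ three times. Cutting along
it forces admissibility and contributes $(\eta\Theta_f)^{-1}$. What remains is
a planar tetrahedral graph in a 3-sphere for each tetrahedron, contributing
$\eta\,\mathrm{Tet}_t$. Now use $n_1-n_2+n_3=n_0$. The proof for $Z'$ is the
same.
\end{proof}

\subsection{A bound on dimensions}

\begin{definition}
For a connected orientable surface of genus $g$ with $s$ boundary circles, put
$\mu=\max(0,2g-1)$ if $s=0$, and $\mu=\max(0,2g-2+s)$ if $s>0$. Extend $\mu$
additively over components.
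\end{definition}

For a closed surface, $\mu=-\chi+\kappa$, where $\kappa$ is the number of
components with spheres counted twice. So a closed surface $F$ with $c$
triangles and $p$ vertices satisfies
\begin{equation}\label{e-mu}
\mu(F)=c/2-p+\kappa(F)\leq c/2 .
\end{equation}
Attaching a 2-handle never increases $\mu$. Attaching a 1-handle increases it
by at most $2$, and not at all if the handle joins a sphere to another
component.

\begin{lemma}\label{l-dim}
For odd $r$ we have $\dim V'(R;\lambda)\leq b^{\mu(R)}$. For even $r$, let
$\hat R$ be $R$ with its boundary capped by discs, and let $L\subseteq H_1(R)$
map isomorphically onto a Lagrangian subspace of $H_1(\hat R)$. Then every joint
eigenspace of $L$ in $V(R;\lambda)$ has dimension at most $b^{\mu(R)}$.
\end{lemma}

\begin{proof}
Let $r$ be even. Let the components $R_i$ have genera $g_i$ and spaces of
dimension $A_i$. A class in $H_1(R_i)$ that vanishes in $\hat R_i$ acts by a
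sign. Any other class is a non-separating circle, up to boundary circles, and
we may put this circle in a frame. Since
$\sum_a(-1)^{a-1}S_{aj}^2=\delta_{j,r/2}$, its trace is, up to sign, the term
$j=r/2$ of \eqref{e-verlinde}. Call the absolute value of this trace $B_i$,
with $B_i=0$ if $g_i=0$. An eigenspace then has dimension at most
\[ \frac1{|L|}\sum_{\gamma\in L}\prod_i
   \bigl(B_i+[\gamma_i=0](A_i-B_i)\bigr)\leq\prod_iE_i,
   \qquad E_i=B_i+2^{-g_i}(A_i-B_i), \]
where $\gamma_i$ is the part of $\gamma$ in $H_1(\hat R_i)$. To see the
inequality, expand the product. By isotropy, at most $2^{\sum_{i\notin I}g_i}$
elements of $L$ vanish on a given set $I$ of components. For odd $r$, let $E_i$
be the dimension of the space $V'$ of $R_i$.

It remains to show that $E\leq b^\mu$ for a single component. Put
$D_j=1/(\sqrt2S_{1j})$ for $j<r/2$, and $D_{r/2}=\sqrt{r/2}$ if $r$ is even.
Then $D_j\leq D_1=D$. The numbers $u_a(j)=|S_{aj}|/(S_{1j}D_j)$ satisfy
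$\sum_{j\leq r/2}u_a(j)^2=1$ and $u_a(j)\leq2/\sqrt r$. For both parities of
$r$, equation \eqref{e-verlinde} gives
\[ E\leq\sum_{j\leq r/2}D_j^{2g-2+s}\prod_{i=1}^su_{\lambda_i}(j). \]
Spheres and discs have $E\leq1$. If $s=0$ and $g\geq1$, then
$E\leq\lfloor r/2\rfloor D^{2g-2}\leq b^{2g-1}$. If $s\geq2$, then
$E\leq D^{2g-2+s}$ by Cauchy-Schwarz. If $s=g=1$, the frame has one free label.
Then $E\leq\lfloor r/2\rfloor$, where for even $r$ we use $A\leq r-1$ and
$B\leq1$.

If $s=1$ and $g\geq2$, it suffices that $\frac2{\sqrt r}\sum_jD_j^3\leq b^3$.
For $r=4,\dots,8$ the left side is below $6,\,7.7,\,19,\,27,\,50$, and the right
side is at least $8,\,8,\,27,\,28,\,64$. For $r\geq9$, the identity
$\sum_{j<r}\sin^{-2}(\pi j/r)=(r^2-1)/3$ gives
$\sum_jD_j^2\leq r(r^2+8)/24\leq1.81D^2$. Moreover $D_j\leq D/1.87$ for
$j\geq2$. Hence $\sum_jD_j^3\leq1.44D^3\leq\frac{\sqrt r}2D^3$.
\end{proof}

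\section{Computing with surfaces}\label{s-surf}

Here we evaluate a manifold that has already been cut into simple pieces. When
$r$ is odd we work with $(V',Z')$ and drop the primes; all the groups $G$ below
are then taken to be trivial.

\subsection{Changing frames}

\begin{lemma}\label{l-frame}
Given two frames drawn in a triangulation of $\Sigma$ with $s$ triangles, we
can write the change of basis between them, in time $s^{O(1)}$, as a product of
$s^{O(1)}$ changes of frame. Each of these has $O(1)$ non-zero entries in each
row and column, and these can be computed in time $s^{O(1)}$.
\end{lemma}

\begin{proof}
Call a change \emph{local} if the two frames agree outside a union of pieces
whose topological type comes from a fixed finite list. Labels on trivial or
parallel circles are determined, so a local change affects $O(1)$ independent
labels. Up to finitely many standard frames, it is given by a mapping class of
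one of finitely many surfaces. We can write this class as a word in fixed
generators in polynomial time. Indeed, two triangulations of a marked surface
that cross $i$ times are joined by an explicit sequence of at most $i$ flips
\cite{Mosher}, and each flip contributes a bounded word. The generators have
constant matrices, so local changes have the required form.

Subdivide so that $\Sigma$ is simplicial. A \emph{sweep} is an ordering of the
simplices in which faces come first. Take regular neighbourhoods of its initial
segments. Their boundaries cut $\Sigma$ into annuli and one disc or pair of
pants per simplex. Choosing a base point on each circle and a graph in each
piece, by a fixed rule, gives a frame. Exchanging two consecutive non-incident
simplices is a local change, and $O(s^2)$ exchanges connect any two sweeps.

Finally, given any frame, take a sweep that begins with the simplices of its
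circles. The frame of this sweep contains those circles up to isotopy. It
therefore differs from the given frame by one local change in each piece.
\end{proof}

\subsection{Reduced bases}

For a subgroup $G\subseteq H_1(\Sigma)$, let $\Pi_G$ be the average of the
$J_\gamma$ over $G$, and let $V^G$ be its image. By (T4), $G$ permutes the basis
vectors of a frame up to scalars. An orbit is an affine space over $\Z_2$, whose
coordinates record the circles on which $a$ and $r-a$ are exchanged. So Gaussian
elimination finds the lexicographically least element $x_0$ in the orbit of $x$,
decides whether $\Pi_Ge_x=0$, and otherwise writes $\Pi_Ge_x$ as a multiple of
$\Pi_Ge_{x_0}$.

The non-zero vectors $\Pi_Ge_{x_0}$ form the \emph{reduced basis} of $V^G$. Each
ordinary coordinate of a vector in $V^G$ is a known multiple of at most one
reduced coordinate. The pairing in (T1) remains diagonal.

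A frame on $R$ is \emph{split} if each component is a planar part with one-holed
tori attached. For even $r$, we then replace the basis of each one-holed torus
by joint eigenvectors of its operators $J_\gamma$. This is a product of local
changes. Afterwards $H_1(R)$ acts diagonally, and if $R\subseteq\Sigma$ then
$H_1(\Sigma)$ still permutes the basis up to scalars.

In a split frame, the basis vectors counted by Lemma~\ref{l-dim} can be listed
in time $b^{\mu(R)}$ times a polynomial. Indeed, if $R$ has total genus $g$,
there are at most $2^g\leq b^{\mu(R)}$ possibilities for the eigenvalues on the
tori. For each one we list the labellings of a forest under local constraints,
which can be done with polynomial delay.

\begin{lemma}\label{l-list}
For even $r$, suppose that $G$ contains a Lagrangian subspace. Then for any
frame as in Lemma~\ref{l-frame}, the reduced basis has at most $b^{\mu(\Sigma)}$
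elements and can be listed in time $b^{\mu(\Sigma)}s^{O(1)}$. A change of frame
on $V^G$ is a product of sparse matrices that can be listed in the same time.
\end{lemma}

\begin{proof}
The size bound is Lemma~\ref{l-dim}. List the basis in a split frame, and move
to the given frame by Lemma~\ref{l-frame}. Each step writes $\Pi_Ge_x$ as a
combination of $O(1)$ vectors $\Pi_Ge'_{x'}$, which we reduce as above. The step
is invertible on $V^G$, so every new reduced basis vector appears.
\end{proof}

\subsection{Elementary blocks}

Suppose that disjoint closed surfaces cut a closed oriented manifold $M$ into
\emph{blocks}, arranged as the nodes of a tree whose arcs are the surfaces.
Blocks and surfaces may be disconnected.

\begin{definition}
A block is \emph{elementary} if it is one of the following:
\begin{enumerate}[(i)]
\item a block from a fixed finite list;
\item a collar $\Sigma\times I$ with one handle attached;
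\item two collars $\Sigma_1\times I$ and $\Sigma_2\times I$, glued along a
subsurface $R$ with no disc components. Its three boundary surfaces are
$\Sigma_1$, $\Sigma_2$ and
$\Sigma'=(\Sigma_1\setminus R)\cup(\Sigma_2\setminus R)$.
\end{enumerate}
Its \emph{cost} is the largest $\mu$ of its boundary surfaces. In case (iii) we
also include $\mu(\Sigma')+\mu(R)$ in this maximum.
\end{definition}

\begin{proposition}\label{p-blocks}
If $M$ is cut into $N$ explicitly triangulated elementary blocks, each of size
at most $s$ and cost at most $w$, then $Z(M)$ can be computed with
$N\,b^ws^{O(1)}$ operations.
\end{proposition}

\begin{proof}
For even $r$, let $G(\Sigma)$ be the kernel of $H_1(\Sigma)\to H_1(M)$. It
contains the kernel into either side of $\Sigma$, which is Lagrangian. By (T4),
inserting $\Pi_{G(\Sigma)}$ at every surface does not change $Z(M)$.

Each block induces a linear relation between the homology groups of its boundary
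surfaces. Composing these relations up and down the tree gives all the kernels,
and the Maslov indices of (T2), with $s^{O(1)}$ operations per block. Here we
regard each change of frame as a cylinder. A spin structure is found in the same
way, because the spin structures on a surface that extend over one side form an
affine space.

It now suffices to write the tensor of each block, in reduced bases, as a sum of
$b^ws^{O(1)}$ explicit entries. We can then contract the tree from the leaves,
whichever boundary surface of a block faces the root. By Lemma~\ref{l-list},
each block may use its own frames.

Case (i) is a table lookup, and 0- and 3-handles contribute constants. A
2-handle is a 1-handle read backwards. For a 1-handle from $\Sigma$ to
$\Sigma'$, choose a frame in which its feet are pieces. The block sends $e_x$ to
a constant multiple of $e'_x$, with label $1$ on the belt circle. Every class in
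$G(\Sigma)$ is homologous within the block to a class in $G(\Sigma')$. So the
reduced map sends $\Pi_{G(\Sigma)}e_x$ to that multiple of
$\Pi_{G(\Sigma')}e'_x$.

In case (iii), use frames that contain $\partial R$ and share a split frame on
$R$. Write $\lambda$ for the labels on $\partial R$, and $x,y,z$ for the basis
indices on $R$, $\Sigma_1\setminus R$ and $\Sigma_2\setminus R$. By (T1), the
block sends $\psi_1\otimes\psi_2$ to
\begin{equation}\label{e-glue}
\psi'(\lambda,y,z)=\sum_x\omega(\lambda,x)\,
   \psi_1(\lambda,x,y)\,\psi_2(\lambda,x,z),
\end{equation}
where $\omega$ is a product of local constants. For odd $r$ there are at most
$b^{\mu(\Sigma')}$ outputs, each with at most $b^{\mu(R)}$ terms.

For even $r$ we obtain the same counts as follows. Let $\psi_i$ be fixed by
$G(\Sigma_i)$. Let $L'\subseteq H_1(\Sigma')$ be the kernel into the side of
$\Sigma'$ that contains the block. A class in $L'$ is homologous within the block
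to a sum of classes from $G(\Sigma_1)$ and $G(\Sigma_2)$, so it fixes $\psi'$.
Hence we need \eqref{e-glue} only on the reduced basis for $L'$, which has at
most $b^{\mu(\Sigma')}$ elements. Afterwards we apply
$\Pi_{G(\Sigma')}\Pi_{L'}e=\Pi_{G(\Sigma')}e$ to each basis vector $e$.

For the inner sum, let $K\subseteq H_1(\Sigma_1)$ be spanned by the frame circles
outside the interior of $R$. Then $K^\perp=H_1(R)+K$ and
$K^\perp/K\cong H_1(\hat R)$. Since $G(\Sigma_1)$ contains a Lagrangian subspace,
so does the image of $G(\Sigma_1)\cap K^\perp$ in $H_1(\hat R)$. Suppose that
$\gamma+\gamma'\in G(\Sigma_1)$, with $\gamma\in H_1(R)$ and $\gamma'\in K$. Then
$J_\gamma\psi_1=J_{\gamma'}\psi_1$, and $J_{\gamma'}$ acts by a sign that depends
only on $(\lambda,y)$. So the slice $\psi_1(\lambda,\cdot,y)$ lies in a known
eigenspace as in Lemma~\ref{l-dim}. At most $b^{\mu(R)}$ indices $x$ contribute,
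and we can list them.
\end{proof}

\section{A faster fixed-parameter algorithm}

We now cut an oriented $M$ into elementary blocks of cost $k+O(1)$.

\subsection{Cutting along a tree}

Consider a rooted binary tree whose leaves are the tetrahedra. An internal node
divides the tetrahedra into three \emph{colours}: $1$ and $2$ for those below its
two children, and $3$ for the rest. Its \emph{load} is the number of triangles
that lie between different colours.

\begin{lemma}\label{l-tree}
From a tree decomposition of width $k$ we can construct, in time $nk^{O(1)}$,
such a tree with all loads at most $2k+4$.
\end{lemma}

\begin{proof}
By duplicating bags, make the tree subcubic. Arrange that each glued pair of
faces has two sibling leaves, one per face, whose bags contain both tetrahedra.
Some arc of the tree separates the four leaves of a tetrahedron $t$ two from two.
Subdivide this arc, hang a new leaf $t$ from the new node, and join $t$ to its
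four leaves by paths.

Paths from at most $k+1$ tetrahedra pass through any node. Each tetrahedron has
at most two paths there, except that one hung at the node has four. The two paths
of a glued pair of faces together connect its two tetrahedra. So at most $2k+4$
triangles lie between different branches at any node. Prune the tree to the
tetrahedra, and root it on an arc.
\end{proof}

For each node $u$, take the subcomplex of the dual 2-complex that is spanned by
the tetrahedra below $u$. Take a regular neighbourhood of it in $W$, thicker for
nodes nearer the root. The frontiers of these neighbourhoods are disjoint. Each
consists of truncated triangles, joined by bands in the 2-handles.

Their boundary circles lie in the spheres $\partial W$, so we can cap them with
disjoint discs in the vertex balls. This gives closed triangulated surfaces
$F_u$, with one vertex for each disc. The discs cut each ball into balls, one for
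each region of its boundary sphere. Hence the $F_u$ cut $M$ into blocks arranged
as the tree, and the blocks at leaves come from a finite list.

To pass from one such surface to another we use the following \emph{gluing
move}. Take collars of the old surfaces and identify two copies of a subsurface.
The boundary of this subsurface consists of segments along edges and segments
along vertex discs. Each segment of the second kind joins two vertex discs by a
band. The discs and bands form \emph{pieces}, which are planar because the
circles and bands lie in $\partial W$. Attach 2-handles along all but one
boundary circle of each piece. This turns its collar into a ball, and so gives
the corresponding region of $M$. The new surface has one vertex for each boundary
circle of a piece. If the subsurface is a disc, the move is a 1-handle followed
by 2-handles.

\subsection{Join nodes}

\begin{lemma}\label{l-join}
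After cutting $M$ along some spheres and capping them, the block at a node of
load $c$ can be divided, in time $c^{O(1)}$, into $c^{O(1)}$ elementary blocks
of size $c^{O(1)}$ and cost at most $c/2+2$.
\end{lemma}

\begin{proof}
Each of the $c$ triangles has a \emph{type} $12$, $13$ or $23$, given by the
colours on its two sides. Let $F_i$ be the boundary surface facing colour $i$. It
consists of the triangles whose type contains $i$, so $\mu(F_i)\leq c/2$.

\medskip\noindent\emph{Step 1: edges.}
Within $W$, the block consists of a thickened copy of each triangle, together
with polygons times an interval inside the 2-handles. Alternate sides of a polygon
lie on the $F_i$. Consecutive ones have different colours, and at most one has
colour $3$.

If a polygon has four or more coloured sides, then three consecutive ones read
$121$ or $212$. Join the outer two by a gluing move along a rectangle. This splits
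the polygon and leaves the triangles of each $F_i$ unchanged, so its cost is at
most $c/2+2$. After $O(c)$ such moves, what is left is a thickening of a
2-complex $K$ with $c$ triangles. Each edge of $K$ is either \emph{double},
joining two sides of the same type, or \emph{triple}, joining one side of each
type. From here on the three colours play symmetric roles.

\medskip\noindent\emph{Step 2: small spheres.}
Suppose that a component of $F_1$, say, is a sphere made of two triangles of
different types. They either share all three edges, or are both folded into cones
that share one edge. Cut $M$ along this sphere and cap it. In the block, the new
ball merges the two triangles into one of type $23$. This lowers $c$ and does not
change $F_2$ or $F_3$. Repeating this, we may assume that
\begin{equation}\label{e-nosphere}
\text{no component of any $F_i$ is a sphere made of two triangles of different types.}
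\end{equation}

A component of $K$ with no triple edge is a closed surface of one type. If this
type is $12$, we glue it in Step~4; otherwise we carry it along. By \eqref{e-mu},
it adds at most half its number of triangles to each cost. So we ignore such
components in the counts below. Here components are taken with the vertices
removed.

\medskip\noindent\emph{Step 3: planarity.}
The vertex links of $K$ form a graph in the spheres $\partial W$. The boundary
circles of its neighbourhood are the vertices of $F_1,F_2,F_3$. Call a vertex
\emph{mixed} if it meets a triple edge, and \emph{pure} otherwise. Let $t$ be the
number of triple edges, and $m_i$ the number of mixed vertices of $F_i$.

Discard the components of the graph that are cycles, and suppress nodes of degree
two. This leaves a planar cubic graph with $2t$ nodes and, say, $v$ components.
We call its arcs \emph{runs}. Euler's formula gives $m_1+m_2+m_3=t+2v$. Rename
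the colours so that $m_3$ is smallest. Then
\begin{equation}\label{e-planar}
3m_3\leq t+2v,\qquad m_1+m_2\geq\tfrac23(t+2v).
\end{equation}

Let $c_{12}$ be the number of triangles of type $12$, and put $c_3=c-c_{12}$.
Note that $t\leq3c_{12}$. Glue the triangles of type $12$ along double edges,
fill in the pure vertices, and truncate at the mixed ones. We call the components
\emph{patches}; each lies in both $F_1$ and $F_2$. A patch $P$ with $c_P$
triangles, $\nu_P$ pure vertices and $t_P$ triple edges has $t_P$ runs, and
\begin{equation}\label{e-patch}
\chi(P)=\nu_P+(t_P-c_P)/2 .
\end{equation}

We go from $F_1\sqcup F_2$ to $F_3$ by gluing moves along the patches. Let $\U$
be the set of patches not yet glued; after Step~4 these are all discs. Suppose
that $\U$ consists of $y$ discs, with $z$ triangles and $\nu$ pure vertices in
total. By \eqref{e-patch} they have $t_\U=z+2y-2\nu$ runs. The current surface
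$F(\U)$ has $c_3+2z$ triangles.

\medskip\noindent\emph{Step 4: patches that are not discs.}
Glue along their union $R$, using one block of type (iii), so that $\U$ consists
of all the disc patches. We claim that $\mu(\Sigma')+\mu(R)\leq c/2$.

Let $p$ count the vertices of $F_1\sqcup F_2$ other than the pure vertices of $R$.
Then $p\geq m_1+m_2+2\nu$. The pieces of $\Sigma'$ are made from $p$ discs and
$t-t_\U$ bands, so
\[ -\chi(\Sigma')=c_3/2+z-p+t-t_\U,\qquad
   \mu(R)\leq(c_{12}-z-t+t_\U)/2 . \]
Gluing the $y$ discs as well would leave at most $v$ components. So $\Sigma'$ has
at most $v+y$ components.

A sphere in $\Sigma'$ has at least two triangles, and so by Euler characteristic
at least three pieces. If it contained only three of the $p$ vertex discs, it
would have two triangles and no bands, contrary to \eqref{e-nosphere}. So there
are at most $p/4$ spheres. Adding up and using \eqref{e-planar},
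\[ \mu(\Sigma')+\mu(R)\leq c/2+\nu+t/2+v-\tfrac34p\leq c/2 . \]
The 2-handles that complete the gluing move do not increase $\mu$.

\medskip\noindent\emph{Step 5: discs.}
First glue the discs with two or more triangles, one at a time and in any order.
Then glue the single triangles. Call a disc \emph{free} if one of its copies lies
in a sphere and the other lies in a different component. In the second phase,
always choose a free disc if there is one. Gluing a free disc does not increase
$\mu$, and gluing any disc increases it by at most $2$. So it suffices to prove
$\mu(F(\U))\leq c/2$ at each stage of the first phase, and at each stage of the
second phase that has no free disc.

Let $F^*$ be the union of the components of $F(\U)$ that meet a disc of $\U$, and
let $p^*$ be its number of vertices. By \eqref{e-mu},
\begin{equation}\label{e-stage}
\mu(F(\U))\leq c_3/2+z-p^*+\kappa(F^*).
\end{equation}
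The vertices of $F^*$ that are not pure, joined by the $t_\U$ remaining runs, form
a planar ribbon graph. Let it have $v^*$ components and $m^*$ boundary circles.
Adding the non-pure vertices outside $F^*$ as isolated nodes gives a ribbon graph
with $m_3$ boundary circles and at least $v$ components. Hence $m^*\leq m_3$ and
$m^*-v^*\leq m_3-v$. By \eqref{e-planar},
\begin{equation}\label{e-star}
3m^*-2v^*\leq t,\qquad m^*-v^*\leq t/3\leq c_{12}.
\end{equation}
Euler's formula, together with the $2\nu$ pure vertices on the discs, gives
\[ p^*\geq z+2y-m^*+2v^*. \]
Identifying the two copies of each disc joins the components of $F^*$ into at most
$v^*$ groups. So $F^*$ has at most $v^*+y$ components.

Every sphere in $F^*$ has at least four vertices. Otherwise it has just two
triangles: a disc of $\U$, and a neighbour of type $13$, say. The only edge
gluings of $F(\U)$ that are absent from $F_1\sqcup F_2$ join type $13$ to type
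$23$. So this sphere would be a component of $F_1$, contrary to
\eqref{e-nosphere}. Thus $\kappa(F^*)\leq v^*+y+p^*/4$, and \eqref{e-stage} and
\eqref{e-star} give
\[ \mu(F(\U))\leq c_3/2+(z-2y+t)/4 . \]
By \eqref{e-patch}, an unglued disc contributes $c_P-2+t_P\leq2c_P$ to $z-2y+t$.
A glued patch contributes $t_P$, which is at most $2c_P$ unless $P$ is a disc with
one triangle. So $\mu(F(\U))\leq c/2$ throughout the first phase.

In the second phase $z=y$. If no disc is free, then each sphere of $F^*$ is a whole
group, and that group has at least one disc. Hence $\kappa(F^*)\leq v^*+y$, and
\eqref{e-stage} and \eqref{e-star} give $\mu(F(\U))\leq c_3/2+c_{12}-y$. By
\eqref{e-mu} we also have $\mu(F(\U))\leq c_3/2+y$. The average of these two bounds
is $c/2$.

Each stage is an explicit surface with $O(c)$ triangles, and there are $O(c)$
stages. This gives the bounds on size and time.
\end{proof}

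\subsection{The algorithm}

\begin{algorithm}\label{a-main}
Given $\tri$ and a tree decomposition, compute $\tv_{r,q}$ as follows.
\begin{enumerate}
\item If $M$ is non-orientable, pass to $\tilde M$ and lift the decomposition.
\item Build the tree of Lemma~\ref{l-tree} and its blocks, working up from the
leaves.
\item Divide each block by Lemma~\ref{l-join}, and record the number of spheres
cut.
\item Evaluate $Z$ (for even $r$) or $Z'$ (for odd $r$) by
Proposition~\ref{p-blocks}, and correct for the spheres by (T2).
\item Recover $\tv_{r,q}$ from Lemma~\ref{l-cover}, Galois conjugation and, for
odd $r$, equation \eqref{e-factor}.
\end{enumerate}
\end{algorithm}

The block at a node is determined by the surfaces of its children and the $O(k)$
triangles between its colours. For orientable $M$ we therefore obtain $nk^{O(1)}$
elementary blocks of size $k^{O(1)}$ and cost at most $k+4$. For non-orientable
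$M$, the lifted decomposition has width at most $2k+1$.

The extra factors in \eqref{e-factor} are no more expensive. We obtain
$\dim H_1(M)$ by Mayer-Vietoris along the tree. For $\tv_{3,1}$ we run the same
algorithm in the theory with $r=3$ and with trivial groups $G$. There a surface $R$
of total genus $g$ has spaces of dimension at most $2^g\leq b^{\mu(R)}$.

Every number computed is a sum of at most $2^{n^{O(1)}}$ products of $n^{O(1)}$
constants from a fixed finite set, so it has polynomially many bits. We have proved:

\begin{theorem}\label{t-upper}
Fix $r\geq4$ and $q$. Given a triangulation of a closed 3-manifold $M$ with $n$
tetrahedra, and a tree decomposition of width $k\geq2$, Algorithm~\ref{a-main}
computes $\tv_{r,q}(M)$ with $O(n\,b_r^k\,k^{O(1)})$ operations in a fixed
cyclotomic field if $M$ is orientable, and with $O(n\,b_r^{2k}\,k^{O(1)})$
operations in general. The bit complexities are $b_r^kn^{O(1)}$ and
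$b_r^{2k}n^{O(1)}$.
\end{theorem}

For each $\varepsilon>0$, a large graph with $n$ nodes and maximum degree four has a
path decomposition of width at most $(1/3+\varepsilon)n$, which can be found in
polynomial time \cite{FGSS}. This gives:

\begin{corollary}\label{c-n}
For each $\varepsilon>0$, we can compute $\tv_{r,q}$ in time
$O(b_r^{(1/3+\varepsilon)n})$ for orientable manifolds, and in time
$O(b_r^{(2/3+\varepsilon)n})$ in general.
\end{corollary}

\section{A matching lower bound}

We store the variables of a formula in the labels of surfaces. In this section
$(V,Z)$ is the theory with all labels, for both parities of $r$. Tensors are
considered up to a constant of modulus one.

\subsection{Networks}

Choose the signs in the orthonormal basis $e_1,\dots,e_{r-1}$ of $V(T^2)$ so that
exchanging meridian and longitude acts by $S$. A solid torus gives $e_1$. By
\eqref{e-verlinde}, a surface of genus $g$ with $s$ boundary circles, multiplied by
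$S^1$ and with $S$ applied at each boundary torus, gives
\begin{equation}\label{e-seifert}
\textstyle\sum_aS_{1a}^{2-2g-s}\,e_a^{\otimes s}.
\end{equation}

\begin{definition}
A \emph{network} is a sequence of tensors from a fixed finite set, whose legs are
joined in pairs by \emph{wires}. Each wire carries the space of a closed connected
surface of genus $h\geq1$, and has weight $2h-1$. The \emph{width} is the largest
total weight of the wires that cross a gap in the sequence.

A torus wire may be \emph{twisted}. The \emph{value} of a network is the contraction
of the network together with its complex conjugate, where twisted wires cross between
the two copies.
\end{definition}

With no twisted wires, the value is the squared modulus of the ordinary contraction.

\begin{lemma}\label{l-network}
Suppose that all tensors of a network of width $w$ come from oriented 3-manifolds.
Then in polynomial time we can construct a closed triangulation, with a path
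decomposition of width $w+O(1)$, whose invariant $\tv_{r,1}$ equals the value in
modulus. It is orientable if no wire is twisted.
\end{lemma}

\begin{proof}
Glue the manifolds along the wires, inserting a reflection of the torus on each
twisted wire. The orientation double cover consists of the manifolds and their mirror
images, glued as in the definition of the value. So Lemma~\ref{l-cover} applies.

The fan triangulation of the standard $4h$-gon gives a surface of genus $h$ whose
triangles pair up into $2h-1$ quadrilaterals. For each wire, layer one tetrahedron on
each quadrilateral. Give each of the finitely many manifolds fixed triangulations
that match these layers on the boundary. At each position in the sequence, take as a
bag the tetrahedra of that manifold and the layers of all wires that meet or pass it.
A disconnected result is evaluated one component at a time.
\end{proof}

\subsection{Available tensors}

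Call a tensor \emph{available} if, in computing the squared modulus of the value, it
can be eliminated in favour of tensors of 3-manifolds. We require a polynomial time
Turing reduction that adds $O(1)$ to the width and creates no twisted wires, and that
works whatever other fixed algebraic tensors are present. Contractions of finitely
many available tensors are available. Below, all matrices and functions have real
algebraic entries.

\begin{lemma}\label{l-interp}
Let $A_1,\dots,A_s$ be available matrices on $V(T^2)$. Then every matrix $B$ in the
Zariski closure of the real multiples of words in the $A_i$ is available.
\end{lemma}

\begin{proof}
If $B$ occurs $m$ times, the squared modulus of the value is a homogeneous polynomial
of degree $4m$ in its entries. It is therefore a linear function of $B^{\otimes4m}$.
This tensor lies in a symmetric power of dimension $m^{O(1)}$, and there it lies in
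the span of the tensors $A^{\otimes4m}$ for words $A$.

Multiplication by $A_i$ acts linearly on the symmetric power. So breadth-first search
finds a basis of this span consisting of words of length $m^{O(1)}$. Express
$B^{\otimes4m}$ in this basis. For each basis word, evaluate the network with every
$B$ replaced by that word.
\end{proof}

In particular, let a diagonal matrix $f$ be available.
\begin{enumerate}[(a)]
\item If $f\geq0$, then all rational powers of $f$ on its support are available. So is
the indicator of the set where $f$ is largest.
\item If $f$ has exactly two non-zero entries, of different absolute values, then
every diagonal matrix supported on those two entries is available.
\end{enumerate}
Taking $(g,s)=(1,2)$ in \eqref{e-seifert}, rule (a) gives all rational powers of
$S_{1a}$ and of $d_a$. Taking $(g,s)=(0,3)$ then gives the \emph{copy tensor}
$\sum_ae_a^{\otimes3}$. With this and $Se_1$, we may identify functions on labels with
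both vectors and diagonal matrices. Available functions are closed under pointwise
products and under $S$. Let $V_\odd$ be the span of the $e_a$ with $a$ odd.

\begin{lemma}\label{l-all}
Every matrix supported on $V_\odd$ is available.
\end{lemma}

\begin{proof}
Rule (a) applied to $1/d$ gives $e_1+e_{r-1}$. Applying $S$ and dividing by $S_{1a}$
gives the indicator $\mathbf1_\odd$. We first find a function $f$, injective on odd
labels, such that $\mathbf1_\odd\cdot(1+\tau f)$ is available for all $\tau$.

\emph{Let $r$ be odd.} Rule (a) applied to $d$ gives $e_{(r-1)/2}+e_{(r+1)/2}$. Its
image under $S$ is proportional to $\sin(\pi a/2)\cos(\pi a/2r)$. The square of this
function is supported on odd labels, and there it is smallest only at $r-2$. So
$e_{r-2}$ is available. Since $S_{a,r-2}^2/S_{a1}=S_{a1}+S_{a3}$, so is $e_1+e_3$.
As $d_3>1$, rule (b) gives $e_1+\tau e_3$. Applying $S$ and dividing by $S_{1a}$, we
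may take $f(a)=1+2\cos(2\pi a/r)$.

\emph{Let $r$ be even.} Apply $S$ to the function $S_{1j}d_j^m$. The entries of the
result at $1$ and $r-1$ are $\sum_jS_{1j}^2d_j^m$ and
$\sum_j(-1)^{j-1}S_{1j}^2d_j^m$. For large $m$ the term $j=r/2$ dominates, so the
second entry is non-zero, and it is smaller than the first in absolute value. Multiply
by $e_1+e_{r-1}$ and use (b) to obtain $e_1+\tau e_{r-1}$. Applying $S$ and dividing by
$S_{1a}$ gives every function that depends only on parity.

Hence we have the function that equals $1/d_a$ for even $a$ and $1/(d_2d_a)$ for odd
$a$. It is largest exactly on $\{1,2,r-2,r-1\}$. By (a) and the parity functions,
$e_1+e_{r-1}+\tau(e_2+e_{r-2})$ is available. Applying $S$ and dividing by $S_{1a}$, we
may take $f(a)=2\cos(\pi a/r)$.

In both cases, products give $\mathbf1_\odd\cdot P(f)$ for every polynomial $P$ of
degree $\lfloor r/2\rfloor-1$ with distinct non-zero real roots. These are the algebraic
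points of a non-empty open set of functions on odd labels. That set contains a function
whose values are multiplicatively independent rationals, and the powers of this function
are Zariski dense. So all diagonal matrices on $V_\odd$ are available.

In particular $e_1+\tau e_3$ is available for every $r$. Transforming by $S$ gives
$g=1+\tau N_3$, where $N_a$ is the matrix of fusion with label $a$. On $V_\odd$, the
matrix $N_3$ is tridiagonal with ones beside the diagonal. For small $\tau>0$, therefore,
every entry of $g^{-1}$ on $V_\odd$ is non-zero.

The closure in $\mathrm{GL}(V_\odd)$ of the monoid generated by $g$ and a generic diagonal
matrix is an algebraic group containing the diagonal torus. Its Lie algebra contains
$gE_{aa}g^{-1}$, whose $(a,a')$ entry is non-zero for all $a'$. Being invariant under the
torus, it contains every matrix unit $E_{aa'}$. So the group is all of
$\mathrm{GL}(V_\odd)$, and Lemma~\ref{l-interp} completes the proof.
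\end{proof}

For $h\geq2$, give the surface $\Sigma_h$ of genus $h$ the frame whose graph is a cycle of
$2h-2$ arcs with alternate arcs doubled. Give the torus the frame with one essential
circle. Let $\Omega_h$ be the set of admissible labellings that use only odd labels. Then
$|\Omega_1|=\lfloor r/2\rfloor$.

For $h\geq2$ we have $|\Omega_h|=\tr H^{h-1}$, where $H=\sum_{a\ \odd}N_a^2$ acts on
$V_\odd$. This matrix is positive semidefinite. It has the eigenvector $(d_a)$, with
eigenvalue $\sum_{a\ \odd}d_a^2=D^2$. Hence $|\Omega_h|\geq D^{2h-2}$, and so
\begin{equation}\label{e-rate}
\sup_h|\Omega_h|^{1/(2h-1)}\geq b .
\end{equation}
We need $h\geq2$ only when $b>\lfloor r/2\rfloor$, which forces $r\geq7$.

\begin{lemma}\label{l-state}
If $h=1$ or $r\geq7$, there is a vector $\psi\in V(\Sigma_h)$ with support exactly
$\Omega_h$ such that $\psi$ and its mirror image are available.
\end{lemma}

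\begin{proof}
For $h=1$ take $\mathbf1_\odd$. Otherwise, recall that the category of odd labels is
generated by the object $X$ with label $3$ and its trivalent vertex \cite{MPS}. So each
$e_x$ with $x\in\Omega_h$ is a linear combination of trivalent graphs in the handlebody,
all labelled $3$.

The braiding on $X\otimes X$ has eigenvalues $-e^{-2\pi i/r}$ and $e^{2\pi i/r}$, up to
inversion, on the summands with labels $3$ and $5$. These differ, so the two smoothings
and a crossing span $\mathrm{End}(X\otimes X)$. We can therefore remove adjacent nodes of
a graph in pairs, and $e_x$ is a linear combination of links labelled $3$.

For each $x$, choose one such link whose coefficient at $e_x$ is non-zero. Let $L$ be the
union of these links, in general position. Attach vectors from $V_\odd$ to the torus
boundaries of the exterior of $L$. The result is supported on $\Omega_h$, and each
coefficient is a multilinear function of these vectors. None of these functions is zero,
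since $e_1$ erases a component. So a generic rational choice makes them all non-zero.
These vectors are available by Lemma~\ref{l-all}.
\end{proof}

\subsection{The reduction}

The \emph{primal graph} of a formula joins two variables when they share a clause.

\begin{theorem}\label{t-lower}
Fix $r\geq4$, $q$ and $0<\varepsilon<1$. Suppose that, given a path decomposition of width
$k$, we can compute $\tv_{r,q}$ either
\begin{enumerate}[(i)]
\item in time $(b_r-\varepsilon)^kn^{O(1)}$ for all closed orientable triangulations, or
\item in time $(b_r-\varepsilon)^{2k}n^{O(1)}$ for all closed triangulations.
\end{enumerate}
Then there is a $\delta>0$ with the following property. Given a 3-CNF formula $\varphi$
and a path decomposition of width $p$ of its primal graph, we can count the satisfying
assignments in time $(2-\delta)^p|\varphi|^{O(1)}$. In particular, the primal pathwidth
SETH fails.
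\end{theorem}

\begin{proof}
From $\tv_{r,q}$ we obtain $|\tv_{r,1}|$ in polynomial time. For odd $q$ this is Galois
conjugation. For even $q$ we use \eqref{e-factor} and
$|\tv_{3,1}(M)|^2=\tv_{3,1}(\tilde M)$, which can be computed in polynomial time
\cite{BMS}. By Lemma~\ref{l-network}, we can then evaluate networks of available tensors
of width $w$ in time $(b-\varepsilon)^{\ell w}$ times a polynomial. Here $\ell=1$ in case
(i), where no wire may be twisted, and $\ell=2$ in case (ii). By \eqref{e-rate}, fix $h$
such that $\Omega=\Omega_h$ satisfies $|\Omega|>(b-\varepsilon)^{2h-1}$.

\medskip\noindent\emph{Registers.}
A \emph{register} is a chain of wires of genus $h$ that starts at $\psi$ and ends at its
mirror image. In an orthonormal frame basis, it sums over $x\in\Omega$ with weight
$|\psi_x|^2>0$.

To read the label $a$ on a frame circle $\gamma$, insert $\Sigma_h\times I$ with a
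neighbourhood of $\gamma\times\{1/2\}$ removed. Filling the new torus with $e_j$ would
multiply $e_x$ by $S_{aj}/S_{a1}$. So, after applying $S$ and a diagonal matrix to that
torus, this tensor preserves $e_x$ and emits $e_a$.

\medskip\noindent\emph{Constraints.}
Suppose that we have read labels $x_1,\dots,x_m$. For given odd labels $a_i$ and a given
weight $\omega$, write
\[ 1+(\omega-1)\prod_i[x_i=a_i]=\sum_{u\in\{1,3\}}g(u)\prod_if_i(u,x_i), \]
where $g(1)=1$, $g(3)=\omega-1$, $f_i(1,x)=1$ and $f_i(3,x)=[x=a_i]$. By Lemma~\ref{l-all}
and the copy tensor, this factor is available. Using one factor for each pattern of
labels, we can multiply by any fixed function of a bounded number of registers. In
particular we can cancel the weights $|\psi_x|^2$. So in case (i), registers are variables
over $\Omega$ on which we can impose arbitrary constraints of bounded arity, and the value
is the square of the number of solutions.

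In case (ii), a register has independent contents $x$ and $\bar x$ in the two copies of the
network. A twisted wire reads from the opposite copy. A factor can therefore test a pattern
involving both $x$ and $\bar x$, but its conjugate then tests the pattern with the copies
exchanged. To break this symmetry, add one torus register whose contents $(u,\bar u)$ are
restricted to $(1,3)$ and $(3,1)$. Include the condition $u=1$ in every other pattern. Then
exactly one of the two copies of each factor is active. So registers are variables over
$\Omega^2$, and the value is twice the number of solutions.

\medskip\noindent\emph{Encoding the formula.}
Adding unused variables multiplies the count by a known power of two. So we may assume that
every bag has $p+1$ variables, and that consecutive bags differ by exchanging one variable.
There are then $p+1$ slots, each holding one variable at a time.

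Fix a large constant $s$, and divide the slots into groups of at most
$m=\lfloor\ell s\log_2|\Omega|\rfloor$. Store each group in $s$ registers by a fixed
injective encoding, and constrain their contents to be valid. Now follow the path
decomposition. Impose each clause, at a bag containing it, as a constraint on at most three
groups. When a slot changes its variable, start $s$ new registers for its group, constrain
them to agree with the old ones on the other slots, and end the old ones.

The solutions correspond bijectively to the satisfying assignments. The network has
polynomial size, uses a fixed finite set of available tensors, and has width
\[ w\leq(2h-1)\,s\,\lceil(p+1)/m\rceil+O(1). \]
By the choice of $h$, we have $(b-\varepsilon)^{\ell(2h-1)s/m}<2$ once $s$ is large. Hence
$(b-\varepsilon)^{\ell w}=O((2-\delta)^p)$ for some $\delta>0$.
\end{proof}

\end{document}
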